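\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}

\title[Alexandrov spaces are pseudomanifolds]{Alexandrov spaces, extremal strata and pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C23, 57N80, 55N33}
\keywords{Alexandrov space; extremal subset; pseudomanifold; intersection cohomology}

\begin{document}

\begin{abstract}
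We prove that every finite-dimensional Alexandrov space, stratified by its extremal subsets, is a topological pseudomanifold whose iterated links are spaces of normal directions. We also show that its MCS and intrinsic stratifications coincide. This answers two questions of Fujioka. We deduce Poincar\'e duality, and an analogue of Gromov's Betti number theorem, for the intersection cohomology of Alexandrov spaces.
\end{abstract}

\maketitle

\section*{Introduction}

Perelman proved that an Alexandrov space with curvature bounded below is locally a cone, and derived a stratification by topological manifolds, the MCS stratification (\cite{Per}). With Petrunin, he introduced a finer stratification, by extremal subsets, which records metric singularities as well (\cite{PP}). Using Kapovitch's relative version of this theory (\cite{Kap}), Fujioka showed in \cite{F} that the extremal stratification is a CS stratification: along a stratum, the space is the product of a Euclidean space with the cone on a compact filtered space, the link.

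\medskip
The usual duality theorems of intersection homology are stated for pseudomanifolds, where the links are again CS sets, as are their links, and so on. This does not follow formally from the CS property, since $L\times\R$ can be a manifold when $L$ is not. Fujioka asks, at the end of \cite[Section~3]{F}, whether the strata induced on a link are manifolds, whether the link is a CS set, and whether this persists for iterated links. He also asks whether the MCS stratification differs from the intrinsic one.

\smallskip
The known results in this direction concern manifolds and homology manifolds. Iterated spaces of directions of a noncollapsed limit of Riemannian manifolds are spheres (\cite{Kreg}). In an Alexandrov space which is a topological manifold, the points whose space of directions is not a sphere form an extremal subset (\cite[Theorem~4.1]{F}). The recent preprints \cite[Section~13.3]{A} and \cite{B} pursue this study for Alexandrov homology manifolds and extremal homology manifolds. These works use Wu's recognition of manifold points by fundamental groups. Fujioka's question also involves the way in which the strata of a link are attached to one another, and to our knowledge it has remained open.

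\smallskip
We answer it in all dimensions, with no recognition theorem. The point is that any topological singularity which appears after passing to iterated tangent cones and removing the Euclidean factor is carried by an extremal subset of the original space.

\smallskip
Section~\ref{sec:back} collects the results of Alexandrov geometry that we use. In Section~\ref{sec:exc}, we define the sets where these hidden singularities occur and prove that they are extremal (Theorem~\ref{thm:ext}). The main result is Theorem~\ref{thm:main} in Section~\ref{sec:main}. It gives, near a point of a $j$-dimensional extremal stratum, a filtered homeomorphism of germs
$$(X,x)\cong(\R^j\times C(L),o),$$
where $L$ has curvature $\geq1$ and is a pseudomanifold \emph{for the filtration induced from $X$}. Fujioka's other question is answered in Corollary~\ref{cor:mcs}, and Poincar\'e duality is Corollary~\ref{cor:dual}. In Section~\ref{sec:betti}, an induction on links bounds the intersection Betti numbers in terms of dimension, curvature and diameter.

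\medskip
Alexandrov spaces are complete and finite-dimensional, and may be noncompact or have a boundary. We write $d_A$ for the distance to a closed set $A$, $T_xX$ for the tangent cone and $\Sigma_xX$ for the space of directions. A \emph{cone} is an Alexandrov space which is the Euclidean cone $C(\Sigma)$ over a space $\Sigma$ of curvature $\geq 1$. Its vertex is $o$, and $C(\emptyset)=\{o\}$.

\section{Background}\label{sec:back}

\subsection{Pseudomanifolds}
A \emph{filtered space of dimension $n$} is a Hausdorff space with closed subsets
$$\emptyset=X_{-1}\subset X_0\subset\dots\subset X_{n-1}\subsetneq X_n=X.$$
Its \emph{strata} are the components of the sets $X_j\setminus X_{j-1}$.

\begin{definition}
A filtered space $X$ of dimension $n$ is a \emph{CS set} if every $x\in X_j\setminus X_{j-1}$ has an open neighborhood homeomorphic to $\R^j\times C(L)$, where $L$ is a compact filtered space of dimension $n-j-1$ (empty if $j=n$) and $C(L)$ is its open cone. The set $X_{j+1+i}$ must correspond to $\R^j\times C(L_i)$ for $i\geq-1$, and the neighborhood must miss $X_{j-1}$. Inductively, $X$ is a \emph{pseudomanifold} if the nonempty \emph{links} $L$ can be chosen to be pseudomanifolds.
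\end{definition}

Strata of codimension one are allowed, as in \cite{ST}.

\subsection{Extremal subsets}
A point $x\neq q$ is \emph{critical} for $d_q$ if every direction at $x$ makes an angle $\leq\pi/2$ with some shortest path to $q$. A closed set $E$ is \emph{extremal} if, for each $q\notin E$, every local minimum of $d_q|_E$ is critical for $d_q$. We use the following facts from \cite{PP} and \cite[Section~4]{Pet}.
\begin{enumerate}
\item[(E1)] Locally finite unions of extremal subsets are extremal. Every extremal subset is a union of primitive ones, and these form a locally finite family.
\item[(E2)] Gromov--Hausdorff limits of extremal subsets are extremal. In particular, an extremal subset $E$ has a tangent cone $T_xE$, which is extremal in $T_xX$.
\item[(E3)] If $C(F)$ is extremal in $C(\Sigma)$, then $F$ is extremal in $\Sigma$. Conversely, let $F\subset \Sigma$ be extremal. If $F$ has at least two points, $C(F)$ is extremal. If $F=\{p\}$, then $C(F)$ is extremal exactly when $d_p\leq\pi/2$ on $\Sigma$. The set $\{o\}$ is extremal exactly when $\diam\Sigma\leq\pi/2$.
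\end{enumerate}
The topological and Hausdorff dimensions of an extremal subset agree (\cite{Freg}). The \emph{extremal filtration} of $X$ is defined by letting $X_k$ be the union of the extremal subsets of dimension at most $k$. It gives the stratification of \cite{PP,F}.

A nonempty extremal subset of a cone contains $o$, since $d_o$ has no critical point. Thus a cone has finitely many extremal subsets. Each is therefore invariant under the dilations, and under the translations of any Euclidean factor.

\begin{definition}
A \emph{marked Alexandrov space} is an Alexandrov space with a finite sequence of extremal subsets. Subspaces, tangent cones and bases of cones carry the induced markings. A homeomorphism or an open embedding is \emph{marked} if it pulls each marked subset back to the corresponding one.

The notation $X_i\to X$ means pointed Gromov--Hausdorff convergence of the spaces and of their marked subsets, with a common lower curvature bound and $\dim X_i=\dim X$.
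\end{definition}

\subsection{Regular maps}
We need only the simplest of Perelman's regular maps.

\begin{definition}
A map $f$ to $\R^k$ is \emph{regular of rank $k$ at $x$} if, near $x$ and up to additive constants, $f=(d_{A_1},\dots,d_{A_k})$, where $A_0,\dots,A_k$ are closed sets not containing $x$ with the following property: for $l\neq m$, every shortest path from $x$ to $A_l$ makes an angle $>\pi/2$ with every shortest path from $x$ to $A_m$. The map to $\R^0$ is regular everywhere.
\end{definition}

By semicontinuity of angles, regularity is an open condition. If $(X_i,x_i)\to(X,x)$, any closed sets $A_{l,i}\to A_l$ define \emph{lifts} $f_i$ of $f$, which are regular on a ball of fixed radius about $x_i$ for large $i$.

The next two statements are Perelman's fibration and parametrized stability theorems, in the relative form due to Kapovitch (\cite[Theorem~7.8 and Section~9]{Kap}). Kapovitch considers one extremal subset; for finitely many, see \cite[4.3]{HS} and \cite[Section~2.5]{F}.

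\begin{proposition}\label{prop:fib}
Let $f$ be regular of rank $k$ at $x$. Then a neighborhood of $x$ is marked homeomorphic to $N\times V$, where $N$ is an open neighborhood of $x$ in the fiber of $f$, the set $V\subset\R^k$ is open, $x$ corresponds to $(x,f(x))$ and $f$ is the projection. A proper regular function onto an open interval is a trivial bundle of marked spaces.
\end{proposition}

\begin{proposition}\label{prop:stab}
Let $(X_i,x_i)\to(X,x)$, let $f$ be regular at $x$ and let $f_i$ be lifts. There are a neighborhood $U$ of $x$ and, for large $i$, marked open embeddings $h_i\colon U\to X_i$ with $f_i\circ h_i=f$. The maps $h_i$ converge to the identity, and their images contain a ball of fixed radius about $x_i$.
\end{proposition}

This applies to the blow-up $\lambda X\to T_xX$. Indeed, the first variation formula reads
\begin{equation}\label{eq:var}
d_x(d_A)(v)=-\max_{\xi}\langle\xi,v\rangle,
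\end{equation}
where $\xi$ runs over the directions of shortest paths to $A$. On the open unit ball of $\lambda X$, the function $1+\lambda(d_A-d_A(x))$ is the distance to $\{d_A\leq d_A(x)-1/\lambda\}$. These sets converge, and the shortest paths from $o$ to their limit have the same directions $\xi$. So, if $f$ is regular at $x$, then $d_xf$ is regular at $o$ and the maps $\lambda(f-f(x))$ are lifts of it.

\section{Exceptional points}\label{sec:exc}

All spaces and germs in this section are marked.

\subsection{The sets $B_k$}
An \emph{iterated tangent cone at $x$} is the last term of a finite chain $K_1=T_xX$, $K_{i+1}=T_{z_i}K_i$, with $z_i\in K_i$. After a dilation, $z_i$ may be taken as close to the vertex as we wish.

\begin{definition}\label{def:B}
A point $y$ of a marked topological space is \emph{exceptional} if it has a neighborhood in which no other point has a germ homeomorphic to the germ at $y$. We denote by $B_k(X)$ the set of points $x\in X$ at which some iterated tangent cone is a product $\R^k\times C$, where the vertex of the cone $C$ is exceptional in $C$.

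A point is \emph{$f$-exceptional} if $f$ is regular there and the point is exceptional in its fiber of $f$.
\end{definition}

Only the vertex of a cone can be exceptional. If the vertex of $C(\Sigma)$ is exceptional, then
\begin{equation}\label{eq:diam}
\diam\Sigma\leq\pi/2,
\end{equation}
since otherwise a function is regular at $o$, and Proposition~\ref{prop:fib} gives an arc of points with the same germ. In particular, the factor $C$ in Definition~\ref{def:B} contains no line. From the definition, we also have
\begin{equation}\label{eq:tan}
x\in B_k(X)\iff B_k(T_xX)\neq\emptyset\iff o\in B_k(T_xX).
\end{equation}

\begin{proposition}\label{prop:fiber}
Let $f$ be regular of rank $j$ at $x$.
\begin{enumerate}
\item[(i)] If $x$ is $f$-exceptional, then $x\in B_j(X)$.
\item[(ii)] If $x\in B_k(X)$, then $j\leq k$. If moreover $j=k$, then $x$ is a limit of $f$-exceptional points.
\end{enumerate}
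\end{proposition}

\begin{proof}
We start with two observations. First, if $z$ is $\varphi$-exceptional, then $o$ is $d_z\varphi$-exceptional. Indeed, Proposition~\ref{prop:stab} gives an exceptional point in $(d_z\varphi)^{-1}(0)$. This fiber is invariant under dilations, so that point is $o$.

Second, suppose that the tangent cone at $z$ splits as $W\times C$ with $W$ Euclidean, and that $d_z\varphi$ is linear on $W\times\{o\}$. For each coordinate of $\varphi$, all the directions $\xi$ in \eqref{eq:var} then have the same component in $W$. Hence $\psi=d_z\varphi$ satisfies
\begin{equation}\label{eq:lin}
\psi(u,y)=Mu+\psi(0,y),\qquad\text{with $M$ linear.}
\end{equation}
If $M$ is invertible, $y\mapsto(-M^{-1}\psi(0,y),y)$ is a marked homeomorphism from $C$ to $\psi^{-1}(0)$.

\medskip
$\bullet$ \emph{Property} (i). Consider an iterated tangent cone $K=W\times C$ at $x$, with a positively homogeneous map $\psi\colon K\to\R^j$ satisfying \eqref{eq:lin}, such that $o$ is $\psi$-exceptional. An example is $K=T_xX$, $W=0$, $\psi=d_xf$. Choose one with $\dim W$ maximal. The map $M$ is injective, since translations by $\ker M$ preserve the marked fiber of $o$.

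Suppose $\dim W<j$. By Proposition~\ref{prop:fib}, every value near $0$ is taken at a $\psi$-exceptional point. A value outside $M(W)$ gives such a point $z=(u,y)$ with $y\neq o$. Then $T_zK=(W\times\R)\times C'$, and $\psi$ is affine on the product of $W$ with the ray through $y$. By the two observations, $d_z\psi$ contradicts maximality. Thus $M$ is invertible, $C\cong\psi^{-1}(0)$ has an exceptional vertex, and $x\in B_j(X)$.

\medskip
$\bullet$ \emph{Property} (ii). Differentiating $f$ along a chain of tangent cones, we get a map $\varphi$, regular at the vertex of $\R^k\times C$, where the vertex of $C$ is exceptional. Let $(u_l,v_l)$, $0\leq l\leq j$, be directions of shortest paths from a point of $\R^k\times\{o\}$ near the vertex to the defining sets. By \eqref{eq:diam}, $\langle v_l,v_m\rangle\geq0$, hence $\langle u_l,u_m\rangle<0$ for $l\neq m$. Any $j$ of $j+1$ pairwise obtuse vectors are linearly independent, so $j\leq k$.

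If $j=k$, differentiate once more, at such a point where $\varphi|_{\R^k}$ is differentiable. The marked cone is unchanged, and the new map satisfies \eqref{eq:lin} with rows $-u_1,\dots,-u_k$. Its fiber is $C$, so the vertex is exceptional in it. We conclude by applying Proposition~\ref{prop:stab} to each step of the chain, in reverse order.
\end{proof}

\begin{proposition}\label{prop:lsc}
Let $x\in B_k(X)$. Every neighborhood of $x$ contains a topological $k$-cell lying in $B_k(X)$. If $X_i\to X$, then $x$ is a limit of points of $B_k(X_i)$.
\end{proposition}

\begin{proof}
Let $S_k$ be the set of points that are $f$-exceptional for some $f$ of rank $k$. We have $S_k\subset B_k$ by Proposition~\ref{prop:fiber}. Each point of $S_k$ lies in a $k$-cell contained in $S_k$, by Proposition~\ref{prop:fib}. Along a convergent sequence, each point of $S_k$ in the limit is a limit of points of $S_k$, by Proposition~\ref{prop:stab}. It therefore suffices to prove $B_k\subset\overline{S_k}$.

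Take pairwise obtuse unit vectors $e_0,\dots,e_k\in\R^k$. The half-spaces $\{\langle u,e_l\rangle\geq1\}\times C$ define a map which is regular at the vertex of $\R^k\times C$, and whose fibers are locally those of the projection to $\R^k$. If the vertex of $C$ is exceptional, the vertex of $\R^k\times C$ thus lies in $S_k$. Going back along the chain of tangent cones gives $x\in\overline{S_k(X)}$.
\end{proof}

Every germ is modelled on a cone as in Definition~\ref{def:B}.

\begin{proposition}\label{prop:model}
For each $x\in X$, there is an iterated tangent cone $K=\R^j\times C$ at $x$ such that the points of $K$ with the same germ as $(X,x)$ are exactly those of $\R^j\times\{o\}$. In particular, the vertex of $C$ is exceptional.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:stab} in rank $0$, the germ at any point also occurs in the tangent cone at that point. Among the iterated tangent cones at $x$ in which the germ $(X,x)$ occurs, choose $K=\R^j\times C$ with $j$ maximal. If this germ occurred at $z\notin\R^j\times\{o\}$, it would occur in $T_zK$, which splits off $\R^{j+1}$. So it occurs only on $\R^j\times\{o\}$, and by translation at all these points.
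\end{proof}

\subsection{Extremality}
We first prove a conditional converse to Proposition~\ref{prop:lsc}.

\begin{proposition}\label{prop:usc}
Let $(X_i,x_i)\to(X,x)$ with $x_i\in B_k(X_i)$. If each $B_k(X_i)$ is extremal, then $x\in B_k(X)$.
\end{proposition}

\begin{proof}
We may assume that the sets $B_k(X_i)$ converge to an extremal set $E\ni x$. By a diagonal argument, the hypotheses are preserved when $(X,E)$ is replaced by its tangent cone at a point of $E$. Do this at $x$, and then at points of $E$ outside the maximal Euclidean factor, for as long as there are any. We reach
$$X=\R^j\times C,\qquad E=\R^j\times\{o\},$$
and by \eqref{eq:tan} it suffices to show that $B_k(X)\neq\emptyset$.

Apply Proposition~\ref{prop:stab} with $B_k(X_i)\to E$ as an additional marking. Near $x_i$, the set $B_k(X_i)$ is homeomorphic to an open subset of $\R^j$. It contains $k$-cells there, so $k\leq j$.

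Return to the original marking. Let $f$ be the regular map of rank $j$ on $X$ defined by half-spaces, with lifts $f_i$. Proposition~\ref{prop:fiber}(ii) gives $j=k$, and $f_i$-exceptional points arbitrarily near $x_i$. By Proposition~\ref{prop:stab}, $X$ has an $f$-exceptional point, and this point belongs to $B_k(X)$.
\end{proof}

The next result extends the extremality of topological strata (\cite{PP}) and the idea of \cite[Theorem~4.1]{F}. Its last step is a maximal density argument, of a kind familiar from the theory of Ricci limits.

\begin{theorem}\label{thm:ext}
For every marked Alexandrov space $X$, the set $B_k(X)$ is extremal and has dimension at most $k$.
\end{theorem}

\begin{proof}
We use induction on $n=\dim X$. As $B_n(X)=X$ and $B_k(X)=\emptyset$ for $k>n$, we suppose $k<n$.

\medskip
$\bullet$ \emph{The set $B_k(K)$ is extremal for a cone $K=C(\Sigma)$ of dimension $n$.}
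Tangent cones away from $o$ contain a line. So, if $B_0(K)$ is nonempty, it equals $\{o\}$ and the vertex is exceptional. We then apply \eqref{eq:diam} and (E3).

Let $k\geq1$. The tangent cone at a point of the open ray through $\xi\in\Sigma$ is $\R\times T_\xi\Sigma$. Hence $B_k(K)$ is either empty or the cone over the nonempty set $F=B_{k-1}(\Sigma)$, which is extremal by induction. By (E3), we have only to exclude the case where $F=\{p\}$ and a point $q$ farthest from $p$ satisfies $|pq|>\pi/2$.

In this case $k=1$, by Proposition~\ref{prop:lsc}, and $p$ is exceptional in $\Sigma$, by Proposition~\ref{prop:fiber} in rank $0$. All angles at $p$ are at most $\pi/2$, by \eqref{eq:diam}. For $z\neq p,q$, hinge comparison gives
$$\cos|qz|\geq\cos|pq|\cos|pz|>\cos|pq|.$$
Thus $\cos|pz|$ and $\cos|qz|$ both lie in $[\cos|pq|,1)$, and their product exceeds $\cos|pq|$. By hinge comparison at $z$, all shortest paths from $z$ to $p$ and to $q$ make angles $>\pi/2$. So $d_p\colon\Sigma\setminus\{p,q\}\to(0,|pq|)$ is regular and proper.

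By Proposition~\ref{prop:fib}, $\Sigma$ is a topological suspension with poles $p,q$, in which the marked subsets are products away from the poles. A marked subset cannot consist of just one pole, since by (E3) its cone would not be extremal in $K$. The reflection of the suspension is therefore a marked homeomorphism exchanging $p$ and $q$. Hence $q$ is exceptional and lies in $F$, a contradiction.

\medskip
$\bullet$ \emph{If $\dim X=n$ and $B_k(X)$ is closed, it is extremal.}
Let $q\notin B_k(X)$, let $x$ be a local minimum of $d_q$ on $B_k(X)$, and let $\xi$ be the direction of a shortest path from $x$ to $q$. By Proposition~\ref{prop:lsc}, each $v\in B_k(T_xX)$ is a limit of points of $B_k(X)$ under blow-up. Formula \eqref{eq:var} gives $\langle\xi,v\rangle\leq0$. So $o$ is a point of $B_k(T_xX)$ nearest to $\xi$. This set is extremal by the first step, so every direction makes an angle $\leq\pi/2$ with $\xi$. Thus $x$ is critical for $d_q$.

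\medskip
$\bullet$ \emph{The set $B_k(X)$ is closed.}
Fix the number of marked subsets. Call an $n$-dimensional cone $K$ \emph{bad} if $B_k(K)=\emptyset$ and there is a sequence $(X_i,x_i)\to(K,o)$, with curvature bounds tending to $0$, such that $x_i\in B_k(X_i)$. If $x\in\overline{B_k(X)}\setminus B_k(X)$, then $T_xX$ is bad. We prove that there is no bad cone.

Suppose otherwise, and set $\theta(K)=\vol B(o,1)$. By Proposition~\ref{prop:lsc}, the condition $B_k(K)=\emptyset$ passes to noncollapsed limits, and therefore so does badness. Gromov's compactness theorem and the continuity of volume give a bad cone $K$ at which $\theta$ attains its maximum $\theta_*>0$ among bad cones. Let $(X_i,x_i)\to(K,o)$ be a corresponding sequence.

Choose a metric inducing the pointed convergence of marked spaces of curvature $\geq-1$ and dimension $\leq n$. The set $\cN$ of $n$-dimensional cones with $B_k=\emptyset$ and $\theta\geq\theta_*$ is compact. By the first step and Proposition~\ref{prop:usc}, there is $\varepsilon>0$ such that
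\begin{equation}\label{eq:gap}
\text{every $n$-dimensional cone with $B_k\neq\emptyset$ is at distance $\geq2\varepsilon$ from $\cN$.}
\end{equation}
Let $D_i(s)$ be the distance from $(s^{-1}X_i,x_i)$ to $\cN$, for $0<s\leq1$. These continuous functions tend to $0$ uniformly on compact subsets of $(0,1]$, while $\lim_{s\to0}D_i(s)\geq2\varepsilon$ by \eqref{eq:tan} and \eqref{eq:gap}. For large $i$, let $s_i$ be the largest $s$ with $D_i(s)=\varepsilon$. Then $s_i\to0$.

Let $(Y,y)$ be a subsequential limit of $(s_i^{-1}X_i,x_i)$. It is nonnegatively curved, and the Bishop--Gromov inequality gives
\begin{equation}\label{eq:vol}
\vol B(z,R)\geq\theta_*R^n\qquad\text{for all $z\in Y$ and $R>0$.}
\end{equation}
The distance from $(Y,y)$ to $\cN$ is $\varepsilon$. The distance from $(R^{-1}Y,y)$ to $\cN$ is at most $\varepsilon$ for $R\geq1$. Let $K_\infty$ be a subsequential limit of these spaces as $R\to\infty$. It is an $n$-dimensional cone, and $B_k(K_\infty)=\emptyset$ by \eqref{eq:gap}.

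Now let $z$ be either $y$ or a point of $\overline{B_k(Y)}$, and suppose $z\notin B_k(Y)$. Then $T_zY$ is bad, so $\theta(T_zY)\leq\theta_*$. Consequently, \eqref{eq:vol} is an equality at $z$ for every $R$. A nonnegatively curved space in which $\vol B(z,R)/R^n$ is constant is a metric cone with vertex $z$ (\cite{DG}, applicable by \cite{Pet2}). Its marked subsets are subcones, so $(Y,z)=(T_zY,o)$ belongs to $\cN$.

For $z=y$ this is impossible, and therefore $y\in B_k(Y)$. It is then impossible for any other $z$, since $B_k(Y)\neq\emptyset$. So $B_k(Y)$ is closed, and it is extremal by the second step. Proposition~\ref{prop:usc}, applied to the spaces $(R^{-1}Y,y)$, gives $B_k(K_\infty)\neq\emptyset$, a contradiction.

\medskip
$\bullet$ \emph{Dimension.} An $m$-dimensional extremal set has a point where its tangent cone is $\R^m$ (\cite[Theorem~1.1]{Freg}). At this point there are $m+1$ pairwise obtuse directions, hence a regular map of rank $m$. For $B_k(X)$, Proposition~\ref{prop:fiber}(ii) gives $m\leq k$.
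\end{proof}

\section{Pseudomanifold structure}\label{sec:main}

\subsection{Good filtrations}
The filtration induced on a link is in general coarser than the extremal filtration of that link. The induction therefore needs a larger class of filtrations.

\begin{definition}
A filtration $X_0\subset\dots\subset X_n=X$ of an $n$-dimensional Alexandrov space by extremal subsets is \emph{good} if, for every $k$,
$$\dim X_k\leq k\qquad\text{and}\qquad B_k(X)\subset X_k,$$
where $X$ is marked by the filtration.
\end{definition}

\begin{proposition}\label{prop:good}
The following properties hold.
\begin{enumerate}
\item[(i)] The extremal filtration is good.
\item[(ii)] A noncollapsed limit of good filtrations is good. In particular, a good filtration induces good filtrations on all iterated tangent cones.
\item[(iii)] If $K=\R^j\times C(L)$ has a good filtration and $L\neq\emptyset$, then the sets $L_i=\{\xi\in L\mid(0,\xi)\in K_{j+1+i}\}$ form a good filtration of $L$.
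\end{enumerate}
\end{proposition}

\begin{proof}
Property (i) follows from (E1) and Theorem~\ref{thm:ext}. In (ii), the dimension bounds pass to the limit by Proposition~\ref{prop:stab}, and the inclusions by Proposition~\ref{prop:lsc}.

For (iii), the part of $K_{j+1+i}$ outside $\R^j\times\{o\}$ is $\R^j\times(0,\infty)\times L_i$. So $L_i$ has dimension at most $i$, and it is extremal by (E3). Finally, $T_{(0,\xi)}K=\R^{j+1}\times T_\xi L$. Thus $\xi\in B_i(L)$ implies $(0,\xi)\in B_{j+1+i}(K)$, hence $\xi\in L_i$.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
An Alexandrov space with a good filtration is a pseudomanifold, and its links can be chosen to be spaces of curvature $\geq1$ with good filtrations.

In particular, every Alexandrov space $X$ is a pseudomanifold for its extremal filtration. Moreover, whenever an iterated tangent cone of $X$ splits as $\R^j\times C(L)$ with $L\neq\emptyset$, the space $L$ is a pseudomanifold for the filtration induced from $X$.
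\end{theorem}

The last assertion covers all iterated spaces of directions. It also covers the space of normal directions at a regular point of a stratum, which is the geometric model of the link in \cite[Section~3]{F}.

\begin{proof}
We use induction on the dimension. A space of dimension $0$ has one or two points, and there is nothing to prove.

Let $x\in X$, and take $K=\R^j\times C(L)$ as in Proposition~\ref{prop:model}, with the filtration as marking. The filtration of $K$ is good. Each nonempty $K_k$ is invariant under translations and dilations, and contains $\R^j\times\{o\}$. The bound $\dim K_k\leq k$ therefore gives
$$K_{j-1}=\emptyset\qquad\text{and}\qquad K_j\subset\R^j\times\{o\}.$$
The vertex of $C(L)$ is exceptional, so $o\in B_j(K)\subset K_j$. It follows that $K_j=\R^j\times\{o\}$ and $K_{j+1+i}=\R^j\times C(L_i)$.

The homeomorphism of germs $(K,o)\cong(X,x)$ preserves the filtrations. Hence $x\in X_j\setminus X_{j-1}$, and its restriction to a small product neighborhood of $o$ is a conical chart with link $L$. If $L$ is nonempty, its filtration is good by Proposition~\ref{prop:good}(iii), and $L$ is a pseudomanifold by induction. The remaining assertions follow from Proposition~\ref{prop:good}.
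\end{proof}

The \emph{intrinsic stratification} assigns to $x$ the largest $j$ for which $(X,x)$ is homeomorphic to a germ $(\R^j\times C(L),o)$ with $L$ compact. The \emph{MCS stratification} is defined in the same way, but $L$ must be an MCS space, that is, locally a cone over a compact MCS space of one dimension less. Alexandrov spaces are MCS spaces (\cite{Per}).

\begin{corollary}\label{cor:mcs}
The MCS and intrinsic stratifications of an Alexandrov space coincide. In particular, the MCS stratification is a CS stratification.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:model} with no marking. It gives a splitting $\R^j\times C(L)$ at $x$, with $L$ an MCS space, in which the points having the same germ as $x$ form a $j$-manifold. A splitting with a factor $\R^{j+1}$ and any compact link would produce a $(j+1)$-cell of such points. Both stratifications thus assign the integer $j$ to $x$. The intrinsic stratification is CS by \cite[Section~3]{F}.
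\end{proof}

A \emph{perversity} $\overline p$ is an integer-valued function on the strata which vanishes on those of top dimension. We write $\cH^*_{\overline p}$ for blown-up intersection cohomology and $\mathfrak H^{\infty,\overline p}_*$ for Borel--Moore intersection homology, as defined in \cite{ST}.

\begin{corollary}\label{cor:dual}
Let $X$ be an $n$-dimensional Alexandrov space with its extremal filtration, and let $R$ be a commutative ring. Suppose that $X\setminus X_{n-1}$ is $R$-oriented. For every perversity $\overline p$, capping with the fundamental class gives isomorphisms
$$\cH^q_{\overline p}(X;R)\cong\mathfrak H^{\infty,\overline p}_{n-q}(X;R).$$
\end{corollary}

\begin{proof}
Saralegi-Aranguren and Tanr\'e prove this for every oriented second-countable pseudomanifold (\cite[Theorem~3.1]{ST}). Their theorem applies by Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
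A CS filtration by extremal subsets need not be good. Let $P$ be the round Poincar\'e homology sphere and $X$ its double spherical suspension. By the theorem of Cannon and Edwards, $X$ is homeomorphic to $S^5$, so the trivial filtration is CS. At a point of the suspension circle, the tangent cone is $\R\times C(P)$ and the space of directions is not a manifold. Here $B_1(X)$ is the suspension circle, which cannot be recognized from the topology of $X$.
\end{example}

\begin{remark}
If $X$ has no proper nonempty extremal subset, or is a noncollapsed limit of such spaces, its trivial filtration is good. Its iterated spaces of directions are then topological manifolds. This special case belongs to the setting of \cite{Kreg}, \cite[Conjecture~1.3]{F} and \cite{A,B}, and we claim no novelty for it.
\end{remark}

\section{Intersection Betti numbers}\label{sec:betti}

Gromov's Betti number theorem (\cite{Gro}) is known for the ordinary homology of Alexandrov spaces (\cite{LS}) and of their extremal subsets (\cite{Fb}). In intersection cohomology, small balls have nontrivial cohomology, coming from the links. Theorem~\ref{thm:main} allows us to bound it by induction. The rest of the argument follows Gromov's.

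\begin{theorem}\label{thm:betti}
There is a constant $C(n,D)$ with the following property. Let $X$ be an Alexandrov space of dimension $\leq n$, curvature $\geq-1$ and diameter $\leq D$, endowed with a good filtration, for instance the extremal one. Then, for every perversity $\overline p$ and every field $\Bbbk$,
$$\sum_{q=0}^n\dim\cH^q_{\overline p}(X;\Bbbk)\leq C(n,D).$$
\end{theorem}

\begin{proof}
Set $H(U)=\bigoplus_{q\leq n}\cH^q_{\overline p}(U;\Bbbk)$ for open $U\subset X$. By \cite[Theorems~C, D and E]{CST1}, this cohomology has Mayer--Vietoris sequences and is unchanged by a product with $\R$. In each degree, its value on a cone is either zero or its value on the link. By \cite{CST2}, it is the hypercohomology of a complex of sheaves in nonnegative degrees. We use induction on $\dim X$.

\medskip
$\bullet$ \emph{Small balls.} Suppose that $d_z$ has no critical point at a distance in $[r,R]$. By Proposition~\ref{prop:fib} and Mayer--Vietoris, the restrictions between the groups $H(B(z,t))$, $r\leq t\leq R$, are isomorphisms. This holds for all sufficiently small radii. For $r$ much smaller than $R$, the restriction factors through a conical chart given by Theorem~\ref{thm:main}. Its link has a good filtration, smaller dimension and diameter $\leq\pi$. By induction, there is a constant $b$, depending only on $n$, such that $\dim H(B(z,t))\leq b$ for all sufficiently small $t$.

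\medskip
$\bullet$ \emph{Coverings.} Let $c(x,r)$ be the rank of $H(B(x,6r))\to H(B(x,r))$. Given points $y_1,\dots,y_m$ and $s>0$, put $U_i=\bigcup_aB(y_a,10^is)$. We claim that
\begin{equation}\label{eq:cover}
\rank\bigl(H(U_{n+1})\to H(U_0)\bigr)\leq(n+1)^22^m\max_{a,\ i\leq n}c(y_a,10^is).
\end{equation}
The \v{C}ech spectral sequence filters each cohomology group of $U_i$ of degree $\leq n$ in at most $n+1$ steps. The graded pieces are subquotients of the cohomology of the intersections of balls. If a filtered map induces a graded map of rank $\rho$, it raises the filtration on a subspace of codimension $\rho$. The rank of a composite of $n+1$ such maps is therefore at most the sum of their graded ranks.

If the balls $B(y_a,t)$, $a\in I$, have a common point and $a_0\in I$, then
$$\bigcap_{a\in I}B(y_a,t)\subset B(y_{a_0},t)\subset B(y_{a_0},6t)\subset\bigcap_{a\in I}B(y_a,10t).$$
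So each intersection contributes at most $c(y_{a_0},t)$, which proves \eqref{eq:cover}.

\medskip
$\bullet$ \emph{Descent.} Let $r\leq1$. There are two cases.
\begin{enumerate}
\item[(I)] For some $y$ with $|xy|\leq2r$, the function $d_y$ has no critical point at a distance in $[r/10,3r]$. Since $B(x,r)\subset B(y,3r)\subset B(x,6r)$, we get $c(x,r)\leq c(y,r/10)$.
\item[(II)] Every such $y$ has a critical point in this range. Cover $B(x,r)$ by balls of radius $10^{-n-1}r$ centered in it, with their number bounded in terms of $n$. By \eqref{eq:cover}, we get $c(x,r)\leq Nc(y,s)$ for some $y\in B(x,r)$ and $s\leq r/10$, where $N=N(n)$.
\end{enumerate}
Iteration gives pairs $(x_i,r_i)$ with $r_{i+1}\leq r_i/10$, and $x_i$ converges to a point $z$. We have $|x_iz|\leq20r_i/9$ for every $i$, and $|x_iz|<2r_i$ at a step of type (II). At each step of type (II), $d_z$ thus has a critical point at a distance in $[r_i/10,3r_i]$.

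Consider two critical points of $d_z$ at distances $t$ and $t'$, with $2t\leq t'\leq3$. Hinge comparison at the nearer one and at $z$ shows that the angle $\alpha$ between their directions at $z$ satisfies
$$\cos\alpha\leq\frac{\tanh t}{\tanh t'}\leq\frac{\tanh(3/2)}{\tanh3}<1.$$
The number of directions in $\Sigma_zX$ separated by such angles is bounded in terms of $n$. Taking every second step of type (II), we see that the number of these steps is at most some $m_0=m_0(n)$.

Finally, $B(x_i,r_i)\subset B(z,7r_i/2)\subset B(x_i,6r_i)$, so $c(x_i,r_i)\leq b$ for large $i$. Therefore $c(x,r)\leq N^{m_0}b$ for all $x$ and all $r\leq1$. We conclude by applying \eqref{eq:cover} to a cover of $X$ by balls of radius $10^{-n-1}$, whose number is bounded in terms of $n$ and $D$.
\end{proof}

\end{document}
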